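\documentclass{amsart}

\usepackage{mathtools}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem*{thmAnn}{Theorem A}
\newtheorem*{thmBnn}{Theorem B}
\newtheorem*{corCnn}{Corollary C}

\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\id}{id}

\newcommand\N{\mathbb{N}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\C{\mathbb{C}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\mc}[1]{\mathcal #1}
\newcommand{\mf}[1]{\mathfrak #1}
\newcommand{\sceq}{\coloneqq}
\newcommand{\textbmat}[4]{\left[\begin{smallmatrix} #1&#2 \\ #3&#4 \end{smallmatrix}\right]}

\usepackage{hyperref}

\begin{document}

\title[Convergence of twisted Eisenstein series]{A short proof of convergence for Eisenstein series with non-expanding cusp monodromy}
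\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fedosova and Pohl proved that the Eisenstein series of a geometrically finite Fuchsian group, twisted by a finite-dimensional representation with non-expanding cusp monodromy, converges on a right half-plane. We give a short proof of this theorem and of the accompanying estimate for the terms of the series. The required polynomial bound on the representation is obtained by examining smallest counterexamples, without any estimate of word lengths.
\end{abstract}

\maketitle

\section{Introduction}

Spectral theory with \emph{non-unitary} twists has been an active subject since M\"uller's trace formula for compact locally symmetric spaces \cite{Mueller}; see \cite{Pohl_survey} for a recent survey. On hyperbolic surfaces with cusps such a theory calls for twisted Eisenstein series, and the first question about these series is whether they converge.

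Let $\Gamma$ be a geometrically finite Fuchsian group acting on the hyperbolic plane~$\h$, and let $\chi\colon\Gamma\to\GL(V)$ be a representation on a finite-dimensional unitary space. For a cusp representative $\mf c$ with stabilizer $\Gamma_{\mf c}$ and scaling matrix $\sigma_{\mf c}$, write $P_{\mf c}$ for the orthogonal projection onto the $\chi(\Gamma_{\mf c})$-fixed vectors. The series in question are
\begin{equation}\label{eq:def}
 E_{\mf c,\chi}(z,s)\sceq \sum_{[g]\in\Gamma_{\mf c}\backslash\Gamma} \big(\Ima(\sigma_{\mf c}^{-1}g.z)\big)^s\, \chi(g^{-1})P_{\mf c},
 \qquad
 E_\chi\sceq\sum_{\mf c\in\mf C}E_{\mf c,\chi},
\end{equation}
where $\mf C$ contains one representative of each cusp.

Deitmar and Monheim \cite{DM} proved convergence for large $\Rea s$ when $\Gamma$ is cofinite and $\chi(p)$ is unitary for all parabolic $p\in\Gamma$. Fedosova and Pohl \cite{FP} removed the assumption of cofiniteness and asked only that $\chi$ have \emph{non-expanding cusp monodromy}, meaning that the eigenvalues of these $\chi(p)$ have modulus~$1$. The purpose of this article is to give a simpler proof of their theorem.

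\begin{thmAnn}[Fedosova--Pohl]
If $\chi$ has non-expanding cusp monodromy, then for some $C>0$ the series $E_\chi$ converges absolutely, and uniformly on compact subsets, in $\h\times\{s\in\C\mid\Rea s>1+C\}$.
\end{thmAnn}

As in \cite{DM,FP}, convergence is deduced from a bound on $\chi(g^{-1})P_{\mf c}$ in terms of
\[
 \rho_{\mf c}(g,z)\sceq \frac{\Ima(\sigma_{\mf c}^{-1}g.z)}{\Ima(\sigma_{\mf c}^{-1}.z)}.
\]

\begin{thmBnn}
Let $\chi$ have non-expanding cusp monodromy and let $\mf c$ be a cusp representative. There are a constant $C_{\mf c}>0$ and a continuous function $b\colon\h\to\R_{>0}$ such that
\[
 \|\chi(g^{-1})P_{\mf c}\|\leq b(z)\,\rho_{\mf c}(g,z)^{-C_{\mf c}}
 \qquad\text{for all $z\in\h$ and all $[g]\in\Gamma_{\mf c}\backslash\Gamma$.}
\]
\end{thmBnn}

This is slightly stronger than \cite[Theorem~B]{FP}, which asserts that
\begin{equation}\label{eq:weak}
 \|\chi(g^{-1})P_{\mf c}\|\leq b(z)\max\big\{\rho_{\mf c}(g,z),\,\rho_{\mf c}(g,z)^{-1}\big\}^{C_{\mf c}}
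 \qquad\text{for $[g]\notin H_e(z)$.}
\end{equation}
Here $b$ is continuous, and the exceptional sets $H_e(z)\subseteq\Gamma_{\mf c}\backslash\Gamma$ have finite union when $z$ ranges over a compact set. Theorem~B gives \eqref{eq:weak} with $H_e(z)=\emptyset$. We also recover the relation between the constants that is stated in \cite[Corollary~C]{FP}.

\begin{corCnn}
For each $\mf c\in\mf C$ let $C_{\mf c}>0$ be any constant for which a bound of the form \eqref{eq:weak} holds. Then Theorem~A holds with $C=\max_{\mf c\in\mf C}C_{\mf c}$.
\end{corCnn}

The substance of these results is that $\|\chi(g)\|$ grows at most polynomially in the matrix entries of $g$ (Proposition~\ref{prop:growth}). Bounds of this kind are known, and only the proof given here is claimed to be new. In \cite{FP} the bound is imported, for hyperbolic elements, from \cite[Corollary~3.4]{FP_szf}. There an element is written as a word in side-pairing transformations and the word is cut into blocks. The number of blocks is controlled by a theorem of Eichler \cite{Eichler} and Knopp--Sheingorn \cite{KS}, and the lengths of the parabolic blocks by a study of cusp excursions. Word decompositions are also the basis of the bounds of Knopp and Mason \cite{KM} for the modular group, and of Bajpai, Bhakta and Finder \cite{BBF} for cofinite groups. Zhu and Zimmer \cite[Section~5]{ZZ} prove a version for relatively hyperbolic groups in terms of the Groves--Manning cusp space. A related method is to equip the flat bundle of $\chi$ with norms adapted to the cusps, as in \cite{EKMZ,CZZ}.

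Our argument needs no decomposition into words, no cusp neighborhoods and no auxiliary norms. If the polynomial bound fails for every exponent, we take a smallest counterexample for each exponent and pass to a limit point of these elements. A single multiplication, either by a fixed element of $\Gamma$ or by a power of a parabolic element, then produces a smaller counterexample. The two kinds of shortening step are familiar from the continued fraction algorithms of \cite{Eichler}, and the use of expansion near limit points is in the spirit of Sullivan \cite{Sullivan}. The gain from minimality is that the steps never have to be iterated, counted, or estimated uniformly over the limit set. The price is that the argument gives no numerical value for $C$; none is asserted in \cite{FP} either. We do not revisit the Fourier-type expansions of \cite[Section~5]{FP}, for which see also~\cite{FPR}.

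Section~\ref{sec:prelims} collects the classical facts that we use. Theorem~B is proved in Section~\ref{sec:thmB}, and Theorem~A and Corollary~C in Section~\ref{sec:thmA}. Our one input on limit points is a special case of a theorem of Beardon and Maskit. Appendix~\ref{sec:app}, which may be skipped by readers who accept that theorem, derives this case directly from the finite-sidedness of Dirichlet polygons.

\section{Preliminaries and notation}\label{sec:prelims}

\subsection{Elements of hyperbolic geometry}
We work in the upper half-plane $\h$, with hyperbolic distance $d_\h$ and the action $(g,z)\mapsto g.z$ of $\PSL_2(\R)$ by fractional linear transformations. Throughout, $\Gamma\subseteq\PSL_2(\R)$ is geometrically finite, that is, discrete and finitely generated. The size of $g=\textbmat{a}{b}{c}{d}$ is measured by
\[
 \mu(g)\sceq a^2+b^2+c^2+d^2=2\cosh d_\h(i,g.i).
\]
Thus $\mu(g)=\mu(g^{-1})\geq 2$, and $\mu$ is invariant under conjugation by rotations about~$i$. If $g.i=x+iy$ and $h.i=u+iv$, then the distance formula reads
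\begin{equation}\label{eq:dist}
 \mu(h^{-1}g)=2\cosh d_\h(h.i,g.i)=\frac{(x-u)^2+y^2+v^2}{yv}.
\end{equation}
The disc $\{z\mid 2\cosh d_\h(i,z)\leq R\}$ has area $\pi(R-2)$. By the usual packing argument, $\Gamma$ therefore has only $O(R)$ elements with $\mu(g)\leq R$, and
\begin{equation}\label{eq:poincare}
 \sum_{g\in\Gamma}\mu(g)^{-t}<\infty\qquad\text{for $t>1$.}
\end{equation}

A \emph{limit point} of $\Gamma$ is an accumulation point of $\Gamma.i$ in $\R\cup\{\infty\}$. It is \emph{conical} if it is the limit of orbit points that stay at bounded distance from a geodesic ray ending at it. By a theorem of Beardon and Maskit \cite{BM}, \cite[Theorem~10.2.5]{Beardon}, every limit point of a finitely generated Fuchsian group is conical or is fixed by a parabolic element of the group. (For elementary groups this is clear, as each limit point is a hyperbolic or parabolic fixed point.)

\begin{lemma}\label{lem:BM}
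If $\infty$ is a limit point of $\Gamma$ and $\Ima(h.i)\leq 1$ for all $h\in\Gamma$, then $\Gamma$ contains a translation $z\mapsto z+\lambda$ with $\lambda>0$.
\end{lemma}

\begin{proof}
Points that tend to $\infty$ at bounded distance from a vertical ray have unbounded imaginary parts. So $\infty$ is not conical, and hence is a parabolic fixed point.
\end{proof}

\subsection{Representations}
From now on $\chi\colon\Gamma\to\GL(V)$ has non-expanding cusp monodromy. We use the operator norm $\|\cdot\|$; another norm would only change constants. If $p\in\Gamma$ is parabolic, the Jordan normal form of $\chi(p)$ shows that
\begin{equation}\label{eq:jordan}
 \|\chi(p^k)\|\ll (1+|k|)^{\dim V}\qquad (k\in\Z),
\end{equation}
where the implied constant depends on $p$ but not on $k$.

\subsection{Eisenstein series}
A \emph{cusp representative} is a fixed point $\mf c$ of a parabolic element of $\Gamma$, and a \emph{cusp} is the $\Gamma$-orbit of such a point. There are finitely many cusps. We assume that there is at least one, since otherwise $E_\chi=0$. The scaling matrix $\sigma_{\mf c}\in\PSL_2(\R)$ is chosen so that $\sigma_{\mf c}.\infty=\mf c$ and $\sigma_{\mf c}^{-1}\Gamma_{\mf c}\sigma_{\mf c}$ is generated by $z\mapsto z+1$. Both $\Ima(\sigma_{\mf c}^{-1}g.z)$ and $\chi(g^{-1})P_{\mf c}$ depend only on the coset $[g]=\Gamma_{\mf c}g$, so the terms in \eqref{eq:def} are well defined.

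\section{Proof of Theorem~B}\label{sec:thmB}

Replacing $\Gamma$ by $\sigma_{\mf c}^{-1}\Gamma\sigma_{\mf c}$ and $z$ by $\sigma_{\mf c}^{-1}.z$, and transporting $\chi$ accordingly, we reduce to the case $\mf c=\infty$, $\sigma_{\mf c}=\id$. Set
\[
 \beta(z)\sceq 3e^{d_\h(i,z)}.
\]
Theorem~B, with $C_\infty=n$ and $b(z)=(\beta(z)/\Ima z)^n$, is then the following statement.

\begin{thm}\label{thm:estimate}
Suppose that $\Gamma_\infty$ is generated by $z\mapsto z+1$. Then there is $n\in\N$ such that
\[
 \|\chi(g^{-1})P_\infty\|\leq \left(\frac{\beta(z)}{\Ima(g.z)}\right)^{n}
 \qquad\text{for all $z\in\h$ and all $[g]\in\Gamma_\infty\backslash\Gamma$.}
\]
\end{thm}

We prove this by comparing both sides with $\mu(g)$. Proposition~\ref{prop:growth}, which is the main step and involves no normalization of $\Gamma$, deals with the left hand side. Lemma~\ref{lem:rep} deals with the right hand side.

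\begin{prop}\label{prop:growth}
For every geometrically finite Fuchsian group $\Gamma$ and every representation $\chi$ of $\Gamma$ with non-expanding cusp monodromy there is $n\in\N$ such that
\[
 \|\chi(g)\|\leq\mu(g)^n\qquad\text{for all $g\in\Gamma$.}
\]
\end{prop}

\begin{proof}
Suppose not. For each $n\in\N$ choose $g_n\in\Gamma$ with $\|\chi(g_n)\|>\mu(g_n)^n$ and with $\mu(g_n)$ as small as possible. For $h\in\Gamma$ put
\[
 q_n(h)\sceq\frac{\mu(g_n)}{\mu(h^{-1}g_n)}.
\]
If $q_n(h)>1$, then minimality gives
\[
 \mu(g_n)^n<\|\chi(g_n)\|\leq\|\chi(h)\|\,\|\chi(h^{-1}g_n)\|\leq\|\chi(h)\|\,\mu(h^{-1}g_n)^n.
\]
In other words,
\begin{equation}\label{eq:key}
 q_n(h)>1\quad\Longrightarrow\quad q_n(h)^n<\|\chi(h)\|.
\end{equation}

Since $\|\chi(g_n)\|>2^n$, no element of $\Gamma$ occurs infinitely often among the $g_n$. We may therefore restrict $n$ to an infinite subset of $\N$ along which $g_n.i=x_n+iy_n$ converges to a limit point of $\Gamma$. After conjugating by a rotation about $i$, we may assume that this limit point is $\infty$, so that $x_n^2+y_n^2\to\infty$. By \eqref{eq:dist},
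\begin{equation}\label{eq:ratio}
 q_n(h)=v\cdot\frac{x_n^2+y_n^2+1}{(x_n-u)^2+y_n^2+v^2},\qquad\text{where $h.i=u+iv$.}
\end{equation}

First let $h$ be fixed. Then $q_n(h)\to v$, and $v>1$ would contradict \eqref{eq:key} for large $n$. Hence $\Ima(h.i)\leq1$ for all $h\in\Gamma$. In particular $y_n\leq 1$ and $|x_n|\to\infty$. Moreover, by Lemma~\ref{lem:BM}, $\Gamma$ contains a translation $p\colon z\mapsto z+\lambda$ with $\lambda>0$.

Now take $h=p^{k_n}$ with $k_n\sceq\lfloor x_n/\lambda\rfloor$. Then $v=1$ and $|x_n-u|<\lambda$ in \eqref{eq:ratio}, so for large $n$,
\[
 q_n(p^{k_n})\geq\frac{x_n^2}{\lambda^2+2}\geq|x_n|>1.
\]
From \eqref{eq:key} and \eqref{eq:jordan} we obtain
\[
 |x_n|^n<\|\chi(p^{k_n})\|\ll|x_n|^{\dim V}
\]
with an implied constant independent of $n$. This is impossible, because both $n$ and $|x_n|$ tend to infinity.
\end{proof}

\begin{remark}
The proof uses only that $g\mapsto\|\chi(g)\|$ is submultiplicative and grows polynomially on each cyclic parabolic subgroup. It applies unchanged to any positive function on $\Gamma$ with these two properties.
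\end{remark}

\begin{lemma}\label{lem:rep}
Suppose that $\Gamma_\infty$ is generated by $z\mapsto z+1$. Then every coset in $\Gamma_\infty\backslash\Gamma$ has a representative $g$ such that
\begin{equation}\label{eq:rep}
 \Ima(g.z)\leq\frac{\beta(z)}{\mu(g)}\qquad\text{for all $z\in\h$.}
\end{equation}
\end{lemma}

\begin{proof}
Choose the representative $g=\textbmat{a}{b}{c}{d}$ for which $g.i=x+iy$ satisfies $0\leq x<1$. By Shimizu's lemma \cite{Shimizu}, either $g\in\Gamma_\infty$ or $|c|\geq1$. In both cases $y=(c^2+d^2)^{-1}\leq1$, so \eqref{eq:dist} gives $\mu(g)=(x^2+y^2+1)/y\leq 3/y$. Finally, $\log\Ima$ is $1$-Lipschitz with respect to $d_\h$, and therefore $\Ima(g.z)\leq e^{d_\h(i,z)}y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:estimate}]
Let $n$ be as in Proposition~\ref{prop:growth}, and represent the given coset by an element $g$ as in Lemma~\ref{lem:rep}. Since $\|P_\infty\|\leq1$ and $\mu(g^{-1})=\mu(g)$,
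\[
 \|\chi(g^{-1})P_\infty\|\leq\mu(g)^n\leq\big(\beta(z)/\Ima(g.z)\big)^n.\qedhere
\]
\end{proof}

\section{Proofs of Theorem~A and Corollary~C}\label{sec:thmA}

Theorem~B supplies a bound of the form \eqref{eq:weak} at every cusp, and $\mf C$ is finite. Hence Theorem~A and Corollary~C both follow from the next statement, in which we again normalize to $\mf c=\infty$ and $\sigma_{\mf c}=\id$.

\begin{thm}\label{thm:conv}
If \eqref{eq:weak} holds at $\infty$ with the constant $C_\infty>0$, then $E_{\infty,\chi}$ converges absolutely, and uniformly on compact subsets, in $\h\times\{s\in\C\mid\Rea s>1+C_\infty\}$.
\end{thm}

\begin{proof}
Let $K\subseteq\h$ and $L\subseteq\{\Rea s>1+C_\infty\}$ be compact and nonempty, and put $t\sceq\min_{s\in L}\Rea s-C_\infty>1$. Discard the finitely many cosets in $\bigcup_{z\in K}H_e(z)$, and represent the others as in Lemma~\ref{lem:rep}. All implied constants below are uniform in $g$ and in $(z,s)\in K\times L$.

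By \eqref{eq:rep} we have $\Ima(g.z)\ll 1$, so the maximum in \eqref{eq:weak} is $\ll\Ima(g.z)^{-1}$. Using \eqref{eq:rep} once more, we get
\[
 \big\|\big(\Ima(g.z)\big)^s\chi(g^{-1})P_\infty\big\|
 \ll\big(\Ima(g.z)\big)^{\Rea s-C_\infty}\ll\mu(g)^{-t}.
\]
The claim follows from \eqref{eq:poincare} and the Weierstrass test.
\end{proof}

\appendix

\section{A direct proof of Lemma~\ref{lem:BM}}\label{sec:app}

We may assume that $\Gamma$ is non-elementary. Consider
\[
 D\sceq\{z\in\h\mid d_\h(z,i)\leq d_\h(z,h.i)\text{ for all $h\in\Gamma$}\}.
\]
This is the closed Dirichlet polygon with center $i$ or, if $i$ is an elliptic fixed point, a union of finitely many rotated copies of a generalized Dirichlet polygon \cite[Section~9.6]{Beardon}. Convex fundamental polygons of finitely generated Fuchsian groups have finitely many sides \cite[Theorem~10.1.2]{Beardon}, so finitely many of the inequalities suffice to define $D$. No orbit point other than $i$ lies in $D$. Hence there is a finite set $\mc A\subseteq\Gamma$ such that
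\begin{equation}\label{eq:dirichlet}
 \text{each $z\in\Gamma.i$ with $z\neq i$ satisfies $d_\h(z,a.i)<d_\h(z,i)$ for some $a\in\mc A$.}
\end{equation}

\begin{proof}[Second proof of Lemma~\ref{lem:BM}]
Choose orbit points $z_n=x_n+iy_n$ tending to $\infty$. As $y_n\leq1$, we may assume that $x_n\to+\infty$; the case $x_n\to-\infty$ is symmetric.

Let $h\in\Gamma$ satisfy $h.i=u+i$ with $u\in\R$. Applying \eqref{eq:dirichlet} to the points $h^{-1}.z_n$, we find $a\in\mc A$ with $d_\h(z_n,ha.i)<d_\h(z_n,h.i)$ for infinitely many $n$. If $ha.i=u'+iv$, then by \eqref{eq:dist} this says that
\[
 \frac{(x_n-u')^2+y_n^2+v^2}{v}<(x_n-u)^2+y_n^2+1.
\]
Dividing by $x_n^2$ and letting $n\to\infty$ gives $v\geq1$, hence $v=1$. The inequality then reads $(x_n-u')^2<(x_n-u)^2$, so $u'>u$.

Starting from $h_0=\id$, we thus obtain elements $h_{j+1}=h_ja_j$ with $a_j\in\mc A$, $h_j.i=u_j+i$ and $u_0<u_1<\cdots$. Choose $j<l$ with $a_j=a_l$. The isometry $h_lh_j^{-1}$ maps $u_j+i$ to $u_l+i$, and $u_{j+1}+i$ to $u_{l+1}+i$. Comparing distances gives $u_{j+1}-u_j=u_{l+1}-u_l$. So $h_lh_j^{-1}$ agrees with the translation by $u_l-u_j>0$ at two points of $\h$, and therefore equals it.
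\end{proof}

\end{document}
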